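\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\energy}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Bounding the Cover Time of Coalescing-Branching\\
       Random Walks by the Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the coalescing-branching random walk, or cobra walk, on a
connected graph with $n$ vertices.  At each step, every active vertex picks
two neighbours at random, and the vertices that were picked form the next
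active set.  The cover time is the expected number of steps until every vertex
has been active.  Mitzenmacher, Rajaraman and Roche (SPAA 2016) conjectured
that, for every fixed $k$, the cover time of a $k$-ary tree is proportional to
its diameter.  We disprove this for all $k\geq 13$: the cover time of the
complete $k$-ary tree is $e^{\Theta(\sqrt{\log n})}$, which exceeds every power
of its diameter.  The upper bound holds far more generally.  We show that every
graph of diameter $D$ and maximum degree $\Delta$ has cover time at most
$D\,\Delta^{\bigO(1)}e^{\bigO(\sqrt{\log n})}$.  Thus, cobra walks cover all
bounded-degree graphs within a factor $n^{o(1)}$ of the fastest possible time,
and we determine the worst case of this factor up to the constant in the
exponent.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Random processes that spread information through a network have long been
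studied as distributed algorithms and as models of epidemics.  A standard
example is the push protocol \cite{FPRU}, in which every informed vertex
informs a random neighbour at every step.  It is fast, but each vertex has to
keep transmitting once it has been informed.

Dutta, Pandurangan, Rajaraman and Roche \cite{DPRR} introduced an alternative
that needs no memory, the \emph{coalescing-branching random walk}, or
\emph{cobra walk}.  Initially, one vertex of a graph is active.  At each step,
every active vertex picks two of its neighbours, independently and uniformly at
random, and the picked vertices are the only ones active at the next step.  The
\emph{cover time} is the expected number of steps until every vertex has been
active, maximized over the initial vertex.

Related models include branching random walks without coalescence
\cite{MS,Zhang} and the frog model, in which a moving particle wakes the
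particles that it visits \cite{Hermon,HJJ}.  In those models, particles are
never lost.  A cobra walk, on the other hand, loses particles whenever they
meet and can withdraw completely from a region that it once occupied.

The cover time is at least the diameter $D$, and it is natural to ask how much
larger it can be.  On an $n$-vertex graph of maximum degree $\Delta$, the push
protocol finishes in $\bigO(\Delta(D+\log n))$ steps \cite{FPRU}.  For cobra
walks, bounds of this quality are known for special classes of graphs.  Cooper,
Radzik and Rivera \cite{CRR16} showed that regular expanders are covered in
$\bigO(\log n)$ steps, and Berenbrink, Giakkoupis and Kling \cite{BGK} proved
the bound $\bigO(\Phi^{-1}\log n)$ for regular graphs of conductance $\Phi$.
Mitzenmacher, Rajaraman and Roche \cite{MRR} proved that grids of fixed
dimension have cover time $\bigO(D)$.  They remarked that the same holds for
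binary and ternary trees, and conjectured that it holds for $k$-ary trees for
every constant $k$ \cite[Section~3]{MRR}.  For arbitrary graphs, Cooper et
al.~\cite{CRR17} proved the bound $\bigO(|E|+\Delta^2\log n)$.  When the degrees
are bounded, this gives $\bigO(n)$, however small the diameter may be.

We show that the conjecture of Mitzenmacher et al.\ is false.  For each
$k\geq13$, the complete $k$-ary tree has diameter $\Theta(\log n)$ but cover
time $e^{\Theta(\sqrt{\log n})}$.  In particular, the bound for the push
protocol fails for cobra walks, even if one allows extra polylogarithmic
factors.  Our main result is that bounded-degree graphs can be no worse than
this: every graph has cover time at most
\[
    D\,\Delta^{\bigO(1)}e^{\bigO(\sqrt{\log n})}\,.
\]
For bounded degree, we give trees that match this bound, up to the constant in
the exponent, for diameters ranging from $\Theta(\log n)$ to $n^{1-\epsilon}$.
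The same order of growth, exponential in the square root of the height, was
found for the frog model on trees at low particle density by Hermon
\cite{Hermon} and Hoffman, Johnson and Junge \cite{HJJ}.

The upper bound rests on the potential function argument that D\'iaz et
al.~\cite{DGMRSS} used for the Moran process.  They weight each vertex by a
function of its degree, chosen so that the total weight of the mutants is a
martingale in the absence of selection.  Selection then adds a drift that is a
sum over the boundary of the mutant set.  We apply this to the infection process
that is dual to the cobra walk \cite{CRR16}, for which the appropriate weight is
the degree itself, as in \cite{CRR17}.  Exponentials of such potentials appear
in \cite{CRR16,Gia}, and Goldberg, Lapinskas and Richerby \cite{GLR} used
additional vertex weights to discount parts of the graph.  Here, we discount by
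the square of a Dirichlet eigenfunction of a carefully chosen set.  This finds
places where the infection sustains itself.  We then show that it passes between
these places in $\bigO(\sqrt{\log n})$ stages, each of which only doubles the
time taken.

\paragraph{Notation.}  Graphs $G=(V,E)$ are finite, simple, connected and
undirected, with $n\geq2$ vertices, diameter $D$ and maximum degree $\Delta$.
The \emph{volume} of $S\subseteq V$ is $\vol(S)=\sum_{u\in S}\deg u$, and
$m=\vol(V)$, so $n\leq m\leq n^2$.  We write $P$ for the transition matrix of
simple random walk on $G$ and put $P^t(u,S)=\sum_{v\in S}P^t(u,v)$.  This matrix
is a self-adjoint contraction for the inner product
$\langle f,g\rangle=\sum_u f(u)g(u)\deg u$, whose norm we denote by
$\|\cdot\|$.  The indicator function of $S$ is $\one_S$.

It is convenient to let every vertex, active or not, make two picks at every
step.  A walk $z_0,\dots,z_j$ is \emph{open from time $t$} if $z_{i-1}$ picks
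$z_i$ at step $t+i$, for each $i$.  The set $C_t$ of vertices active at time $t$
then consists of the ends of the walks of length $t$ that start in $C_0$ and are
open from time~0.  Implicit constants are absolute, except that they may depend
on $k$ in statements about $k$-ary trees.

\paragraph{Organization of the paper.}  Section~\ref{sec:trees} contains the
lower bounds.  In Section~\ref{sec:drift}, we introduce the infection process
and its potential function.  We use these in Section~\ref{sec:sustain} to find
the places where the infection persists, and in Section~\ref{sec:cover} to
bound the cover time of an arbitrary graph.

\section{Bounding the cover time on trees}
\label{sec:trees}

Fix $k\geq 13$.  A vertex of degree $k+1$ picks a given neighbour with
probability $\alpha=(2k+1)/(k+1)^2$.  Note that $2\alpha<\frac13$.  Let
$\kappa=4k\alpha^2$.  We have $\kappa<1$, since $\kappa=37908/38416$ when $k=13$
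and $\kappa<16k/(k+1)^2<1$ when $k\geq14$.  This is the usual first-moment
condition for transience of a branching random walk on an infinite tree (cf.\
\cite{MS}).  On a finite tree, activity returns from the leaves, and we must
show that it does so slowly.

Let $z$ and $y$ be adjacent vertices of a tree.  Say that the pair $zy$ has
\emph{depth at least $j$} if every vertex that lies on the same side of the edge
as $z$, and at distance less than $j$ from $z$, has degree $k+1$.  Let
$q_{zy}(t)$ be the probability that some walk of length $t$ from $z$ to $y$ is
open from time~0 and visits $y$ only at its end.  Put
$N_{zy}(T)=\sum_{t=1}^Tq_{zy}(t)$, so $N_{zy}(T)\leq T$.

\begin{lemma}
\label{lem:slow}
There is an integer $c=c(k)$ such that, for all integers $i\geq0$, we have
$N_{zy}(2^i)\leq2\alpha$ whenever $zy$ has depth at least $1+ci^2$.
\end{lemma}
\begin{proof}
We use induction on $i$.  For $i=0$, we have $N_{zy}(1)=\alpha$.  Suppose that
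the claim holds for $i$, and let $T=2^i$ and $j_0=1+ci^2$.  For $j\geq j_0$, let
$U_j$ be the supremum of $\max\{N_{zy}(2T)-2\alpha,0\}$ over all pairs of depth
at least $j$, in all trees.  Then $U_{j+1}\leq U_j\leq2T$.

Let $zy$ have depth at least $j+1$.  The vertex $z$ has $k$ neighbours
$x\neq y$, and each pair $xz$ has depth at least $j$.  A walk of length
$t\geq2$ counted by $q_{zy}(t)$ steps to some such $x$, then returns to $z$ for
the first time, and then goes from $z$ to $y$.  The three parts use the picks of
different steps, so a union bound gives
\begin{equation}
\label{eq:split}
    N_{zy}(2T)\leq\alpha+\alpha\sum_x\ \sum_{s+s'<2T}q_{xz}(s)\,q_{zy}(s')\,.
\end{equation}
Fix $x$.  Let $u=\max\{N_{zy}(2T)-2\alpha,0\}$ and
$u'=\max\{N_{xz}(2T)-2\alpha,0\}$, both of which are at most $U_j$.  The inner
sum contains no term in which both $s$ and $s'$ exceed $T$.  By the inductive
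hypothesis, the terms with $T<s,s'\leq2T$ would contribute at least $uu'$.
Therefore, the inner sum is at most
\[
    (2\alpha+u)(2\alpha+u')-uu'\leq4\alpha^2+4\alpha U_j\,.
\]
Substituting into \eqref{eq:split} gives
$N_{zy}(2T)\leq\alpha+\kappa(\alpha+U_j)$, so
\[
    U_{j+1}+\alpha\leq\max\{\alpha,\ \kappa(U_j+\alpha)\}\,.
\]
It follows that $U_{j_0+r}=0$ as soon as $\kappa^r(2T+\alpha)\leq\alpha$.  If $c$
is large enough in terms of $k$, this holds for $r=c(2i+1)$, which completes the
induction.
\end{proof}

\begin{theorem}
\label{thm:tree}
For $k\geq13$, the complete $k$-ary tree of height $h$ has cover time
$e^{\Omega(\sqrt h)}$.
\end{theorem}
\begin{proof}
Let $y$ be the root and start the cobra walk at one of its children, $z$.  The
pair $zy$ has depth at least $h-1$.  By Lemma~\ref{lem:slow}, there is a
$T=e^{\Omega(\sqrt h)}$ such that $y$ is reached within $T$ steps with
probability at most $N_{zy}(T)<\frac13$.
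\end{proof}

The delay can be repeated along a path.  For $q\geq h$, let $G_{q,h}$ be the
tree obtained from a path $v_1,\dots,v_q$ by joining each $v_i$ to the roots of
as many complete $k$-ary trees of height $h-1$ as are needed to give it degree
$k+1$.  This tree has $n=\Theta(qk^h)$ vertices and diameter $D=q+2h-1$.

\begin{theorem}
\label{thm:path}
For $k\geq13$ and $q\geq h$, with $h$ sufficiently large, the tree $G_{q,h}$ has
cover time at least $De^{\Omega(\sqrt h)}$.
\end{theorem}
\begin{proof}
Each pair $v_iv_{i+1}$ has depth at least $h$, so Lemma~\ref{lem:slow} gives a
$T=e^{\Theta(\sqrt h)}$ with $N_{v_iv_{i+1}}(T)<\frac13$ for all $i$.  Let
$r=\lceil\log_3 2T\rceil=\bigO(\sqrt h)$.  Cut a walk from $v_i$ to $v_{i+r}$ at
its first visits to $v_{i+1},\dots,v_{i+r}$.  A union bound over the lengths of
the pieces shows that the probability that such a walk of length at most $T$ is
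open from a given time is at most $3^{-r}$.

Start the cobra walk at $v_1$ and let $\sigma_i$ be the first time that $v_i$ is
active.  If $\sigma_{i+r}\leq\sigma_i+T$, then a walk as above is open from one
of the times $\sigma_i,\dots,\sigma_i+T-1$.  The picks made after time
$\sigma_i$ are independent of the past, so this has probability at most
$T3^{-r}\leq\frac12$.  Hence,
$\expect[\sigma_q]\geq\lfloor(q-1)/r\rfloor T/2$, and the result follows because
$q\geq D/3$.
\end{proof}

\section{Bounding the drift}
\label{sec:drift}

For the upper bound, we reverse time.  The \emph{infection process}
$(A_t)_{t\geq0}$ is the Markov chain on subsets of $V$ in which $z\in A_{t+1}$
if, and only if, $z$ picks a member of $A_t$ at step $t+1$.  Given $A_t=A$, the
vertices $z$ are infected independently, with probabilities $2p_z-p_z^2$, where
$p_z=P(z,A)$.  A vertex $u$ lies in $A_t$ exactly when a chain of picks, made at
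steps $t,t-1,\dots,1$, leads from $u$ to $A_0$.  The steps are independent and
identically distributed, so
\begin{equation}
\label{eq:dual}
    \prob[v\in C_t\mid C_0=\{u\}]=\prob[u\in A_t\mid A_0=\{v\}]\,.
\end{equation}
This is the duality of Cooper et al.~\cite{CRR16}, without their permanently
infected source.

For a function $w\colon V\to[0,1]$, we use the potential
\[
    \phi_w(A)=\sum_{z\in A}w(z)\deg z\,.
\]
If each vertex made only one pick, then the potential with $w\equiv1$ would be a
martingale.  The second pick contributes the boundary term
\[
    \Gamma_w(A)=\sum_{z\in V}w(z)\,p_z(1-p_z)\deg z\,.
\]
The next lemma is the counterpart of the drift calculation in \cite{DGMRSS},
together with an exponential version.

\begin{lemma}
\label{lem:drift}
Let $w\colon V\to[0,1]$ and $0<\beta\leq1/(3\Delta)$.  If $A_0=A$, then
\begin{align*}
    \expect[\phi_w(A_1)]&=\phi_{Pw}(A)+\Gamma_w(A)\,,\\
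    \expect[e^{-\beta\phi_w(A_1)}]
        &\leq\exp\big(-\beta\phi_{Pw}(A)-\tfrac12\beta\,\Gamma_w(A)\big)\,.
\end{align*}
\end{lemma}
\begin{proof}
The first statement holds because $2p_z-p_z^2=p_z+p_z(1-p_z)$ and
\[
    \sum_zw(z)\,p_z\deg z=\langle w,P\one_A\rangle=\phi_{Pw}(A)\,.
\]
For the second, fix $z$ with $w(z)>0$.  Write $s=\beta w(z)\deg z\leq\frac13$,
$p=p_z$ and $q=p+\frac12p(1-p)$.  The function $F(x)=(1-e^{-sx})/(1-e^{-s})$ has
$F(0)=0$, $F(1)=1$ and $-F''\leq s(1+s)\leq\frac49$ on $[0,1]$.  Since
$q(1-q)\leq\frac32p(1-p)$, it follows that
\[
    F(q)\leq q+\tfrac29q(1-q)\leq2p-p^2.
\]
This rearranges to $1-(2p-p^2)(1-e^{-s})\leq e^{-sq}$.  Taking the product over
$z$ gives the result.
\end{proof}

This lets the infection follow a simple random walk in either direction.

\begin{corollary}
\label{cor:walk}
Let $a\in V$, $S\subseteq V$ and $t\geq0$.  (i) We have
$\prob[a\in A_t]\geq P^t(a,A_0)$.  (ii) If $a\in A_0$, then
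$\prob[A_t\cap S\neq\emptyset]\geq P^t(a,S)/(4\Delta)$.
\end{corollary}
\begin{proof}
For (i), iterate the first part of Lemma~\ref{lem:drift}, starting with
$w=\one_{\{a\}}$ and discarding the boundary terms.  For (ii), iterate the second
part, starting with $w=\one_S$ and taking $\beta=1/(3\Delta)$.  This gives
\[
    \prob[A_t\cap S=\emptyset]\leq e^{-\beta\phi_{P^tw}(A_0)}\leq e^{-x},
\]
where $x=P^t(a,S)/(3\Delta)\leq\frac13$.  Finally, $1-e^{-x}\geq\frac34x$.
\end{proof}

\section{Sustaining the infection}
\label{sec:sustain}

From now on, let
\[
    L=\lceil\sqrt{\ln m}\,\rceil,\qquad K=3^L\Delta,\qquad
    \eta=1/L,\qquad\delta=K^{-100}.
\]
Our aim is to bound the cover time by $DK^{\bigO(1)}$; we make no attempt to
optimize the exponents.  By following the first pick at each step, we see that a
cobra walk contains a simple random walk, whose cover time is at most $mn$
\cite{AKLLR}.  So we may assume that $m\geq K^{50}$ and that $n$ is larger than
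any given constant.  We use freely that $L$ is large and that
$\ln m\leq L^2\leq(\ln K)^2$.

To avoid difficulties with bipartite graphs, we take two steps at a time.  Let
$R=(1-\delta)P^2$ and $c_{uv}=R(u,v)\deg u$, so that $c_{uv}=c_{vu}$.  Define
\[
    \energy(f)=\langle f,(I-R)f\rangle
      =\delta\|f\|^2+\tfrac12\sum_{u,v}c_{uv}\big(f(u)-f(v)\big)^2.
\]
For $f\geq0$ and $\theta>0$, the truncation $\hat f=\max\{f-\theta,0\}$ satisfies
\begin{equation}
\label{eq:trunc}
    \energy(\hat f)\leq\langle\hat f,(I-R)f\rangle\leq\energy(f)
    \qquad\text{and}\qquad
    \|\hat f\|^2\geq\|f\|^2-2\theta\langle f,\one_V\rangle\,,
\end{equation}
as can be checked term by term.

For non-empty $S\subseteq V$, let $\lambda(S)\in[\delta,1]$ be the minimum of
$\energy(f)/\|f\|^2$ over non-zero functions supported on $S$.  The restriction
$R_S$ of $R$ to $S$ is positive semidefinite, with largest eigenvalue
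$1-\lambda(S)$.  By a \emph{ground state} of $S$, we mean a non-negative
eigenfunction for this eigenvalue, scaled to have maximum~1 and extended by zero
outside $S$.

For $\gamma>0$, call a non-empty set $Q$ a \emph{$\gamma$-core} if
\[
    \lambda(S)\vol(S)^\gamma\geq\lambda(Q)\vol(Q)^\gamma
    \qquad\text{for all non-empty }S\subseteq Q\,.
\]
Every non-empty set contains a $\gamma$-core, namely any subset that minimizes
$\lambda(S)\vol(S)^\gamma$.  We first show that the ground state of a core is
spread out, and that a random walk from its peak spreads over a set with a
comparable value of $\lambda$.  The proof is an instance of the standard
spectral profile argument; see, for example, \cite{GMT}.

\begin{lemma}
\label{lem:core}
Let $Q$ be a $\gamma$-core, where $\gamma\geq\eta$, with $M=\vol(Q)$ and
$\lambda=\lambda(Q)\leq\frac12$.  Let $g$ be a ground state of $Q$ and let
$g(b)=1$.
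\begin{enumerate}
\item[(i)] $\|g\|^2\geq e^{-13L}M$.
\item[(ii)] There are a non-empty set $S\subseteq Q$ and a time $j\leq K^{101}$
    such that $\lambda(S)\leq25\lambda$ and $P^j(b,u)\geq e^{-25L}(\deg u)/M$
    for all $u\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_t(u)=R_Q^t(b,u)/\deg u$ for $u\in Q$, and $f_t(u)=0$ elsewhere.  Then
$f_{t+1}=R_Qf_t$, $\langle f_t,\one_V\rangle\leq1$ and
$\langle f_t,g\rangle=(1-\lambda)^t$.  Put $x_t=M\|f_t\|^2/4$.  By the
Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:xt}
    x_t\geq\frac{Me^{-4\lambda t}}{4\|g\|^2}\geq\frac{e^{-4\lambda t}}4\,.
\end{equation}
Let $S_t=\{u\mid f_t(u)>x_t/M\}$, so $\vol(S_t)\leq M/x_t$.  Applying
\eqref{eq:trunc} with $\theta=x_t/M=\|f_t\|^2/4$ shows that $S_t\neq\emptyset$
and $\lambda(S_t)\leq2\energy(f_t)/\|f_t\|^2$.  The eigenvalues of $R_Q$ lie in
$[0,1]$, so $\|f_{t+1}\|^2\leq\|f_t\|^2-\energy(f_t)$.  Therefore,
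\begin{equation}
\label{eq:decay}
    x_{t+1}\leq x_t\big(1-\tfrac12\lambda(S_t)\big)\,.
\end{equation}
Since $Q$ is a $\gamma$-core, $\lambda(S_t)\geq\lambda x_t^\gamma$.  Using
$(1-y)^{-\gamma}\geq1+\gamma y$, we obtain
$x_{t+1}^{-\gamma}\geq x_t^{-\gamma}+\gamma\lambda/2$.  Let
$T=\lceil2L/\lambda\rceil\leq3L/\lambda$.  Then $x_T\leq1$, and (i) follows from
the first inequality in \eqref{eq:xt}.

By \eqref{eq:xt}, we also have $x_t\geq e^{-25L}$ for all $t\leq2T$.  In
particular, $x_{2T}\geq e^{-25L}x_T$ so, by \eqref{eq:decay}, some $t$ with
$T\leq t<2T$ has $\lambda(S_t)\leq50L/T\leq25\lambda$.  Take $S=S_t$ and
$j=2t\leq12L/\delta\leq K^{101}$.  For $u\in S$, we have
$P^j(b,u)\geq f_t(u)\deg u\geq e^{-25L}(\deg u)/M$.
\end{proof}

Call a vertex $b$ a \emph{beacon} if there are an $\eta$-core $Q$ and a time
$j\leq K^{101}$ such that
\begin{equation}
\label{eq:beacon}
    \lambda(Q)\leq e^{3L}\delta\qquad\text{and}\qquad
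    P^j(b,u)\geq e^{-29L}\,\frac{\deg u}{\vol(Q)}\quad\text{for all }u\in Q\,.
\end{equation}
We do not require that $b\in Q$.

\begin{lemma}
\label{lem:exist}
Every non-empty set $Z$ with $\lambda(Z)\leq2\delta$ contains a beacon.
\end{lemma}
\begin{proof}
Let $Q_0\subseteq Z$ minimize $\lambda(Q_0)\vol(Q_0)^{2\eta}$, and write
$\lambda_0=\lambda(Q_0)$ and $M_0=\vol(Q_0)$.  Then
$\lambda_0\leq2\delta m^{2\eta}\leq2\delta e^{2L}$.  Apply Lemma~\ref{lem:core}
to the $2\eta$-core $Q_0$ to obtain $b\in Z$, $S$ and $j$.  Now let
$Q\subseteq S$ minimize $\lambda(Q)\vol(Q)^\eta$, so $Q$ is an $\eta$-core, and
put $\rho=(M_0/\vol(Q))^\eta$.  Comparing $Q$ with $Q_0$ and with $S$ gives
\[
    \lambda_0\rho^2\leq\lambda(Q)\leq25\lambda_0\rho\,.
\]
Hence, $\rho\leq25$.  It follows that $\vol(Q)\geq e^{-4L}M_0$ and
$\lambda(Q)\leq625\lambda_0\leq e^{3L}\delta$, so \eqref{eq:beacon} holds.
\end{proof}

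Beacons exist, because $\lambda(V)=\delta$.  They are also easy to find.

\begin{corollary}
\label{cor:find}
From any vertex, a simple random walk reaches a beacon within $T_0=K^{102}$
steps with probability at least $1-e^{-K}$.
\end{corollary}
\begin{proof}
Let $Z$ be the set of vertices that are not beacons, which we may assume to be
non-empty.  By Lemma~\ref{lem:exist}, $\lambda(Z)>2\delta$, so the restriction of
$P^2$ to $Z$ has norm at most $(1-2\delta)/(1-\delta)\leq1-\delta$.  The
probability that the walk is in $Z$ at each of the times $0,2,\dots,2t$ is
therefore at most $\|\one_Z\|(1-\delta)^t\leq\sqrt m\,e^{-\delta t}$.  Take
$t=2K^{101}$.
\end{proof}

For each beacon $b$, fix $Q$ and $j$ as in \eqref{eq:beacon} and a ground state
$g$ of $Q$.  Write
\[
    \lambda=\lambda(Q),\qquad M=\vol(Q),\qquad w=g^2,\qquad\ell=e^{-43L}M,
\]
suppressing the dependence on $b$, and let $Q^+=\{u\mid g(u)>e^{-19L}\}$.  The
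next lemma says that the potential $\phi_w$ tends to grow for as long as it is
below $\ell$.

\begin{lemma}
\label{lem:grow}
For each beacon, $M\geq K^{48}$ and $\vol(Q\setminus Q^+)\leq e^{-5L}M$.
Further, if $0<\beta\leq1/(3\Delta)$ and $A_0=A$, then
\[
    \expect[e^{-\beta\phi_w(A_2)}]\leq
    \begin{cases}
        \ e^{-\beta(1+\lambda)\phi_w(A)}&\text{if }\phi_w(A)\leq\ell\\
        \ e^{-\beta\ell/2}&\text{otherwise.}
    \end{cases}
\]
\end{lemma}
\begin{proof}
For the first claim, we may assume that $M<m/2$.  The vertices that can be
reached from a given vertex by walks of even length have total volume $m$ or
$m/2$.  So there are distinct vertices $u_0,\dots,u_r$, with $r\leq M$,
$g(u_0)=1$ and $u_r\notin Q$, such that consecutive ones have a common neighbour.
Each $c_{u_iu_{i+1}}$ is at least $1/(2\Delta)$ so, by Cauchy--Schwarz,
$\lambda M\geq\energy(g)\geq1/(2\Delta M)$.  By \eqref{eq:beacon},
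$M^2\geq K^{96}$.

Next, truncate $g$ at $\theta=e^{-19L}$.  By \eqref{eq:trunc} and
Lemma~\ref{lem:core}(i), we have $\|\hat g\|^2\geq\frac12e^{-13L}M$ and
\[
    \energy(\hat g)\leq\lambda\langle\hat g,g\rangle
        \leq\lambda\big(\|\hat g\|^2+\theta M\big)\,.
\]
Thus, $\lambda(Q^+)\leq\lambda(1+2e^{-6L})$.  Write $\vol(Q^+)=(1-y)M$.  Since
$Q$ is an $\eta$-core, $\lambda(Q^+)\geq\lambda(1+\eta y)$, so
$y\leq2Le^{-6L}\leq e^{-5L}$.

It remains to bound the expectation.  Applying Lemma~\ref{lem:drift} twice shows
that it is at most $e^{-\beta\Psi}$, where
\[
    \Psi=\phi_{P^2w}(A)+\tfrac12\Gamma_{Pw}(A)\,.
\]
Let $f=g\one_A$, so $\phi_w(A)=\|f\|^2$, and put
\[
    J_1=\sum_{u\in A,\,v\in V}c_{uv}\big(g(u)-g(v)\big)^2,\qquad
    J_2=\sum_{u\in A,\,v\notin A}c_{uv}\min\{w(u),w(v)\}\,.
\]
We have $g\cdot Rg=(1-\lambda)w$ at every vertex.  Expanding the square therefore
gives
\[
    \sum_vR(u,v)\big(g(u)-g(v)\big)^2\leq P^2w(u)-(1-2\lambda)w(u)\,,
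\]
so $\phi_{P^2w}(A)\geq(1-2\lambda)\|f\|^2+J_1$.  Also, $c_{uv}$ is at most the
sum of $1/\deg z$ over the common neighbours $z$ of $u$ and $v$.  Bounding the
minimum in $J_2$ by either $w(u)$ or $w(v)$, whichever is better for $z$, we
obtain
\[
    J_2\leq\sum_zPw(z)\min\{p_z,1-p_z\}\deg z\leq2\Gamma_{Pw}(A)\,.
\]
Finally, $g(u)^2\leq2\min\{w(u),w(v)\}+2(g(u)-g(v))^2$, which implies that
$\energy(f)\leq\delta\|f\|^2+2J_1+2J_2$.  Combining these inequalities,
\begin{equation}
\label{eq:Psi}
    \Psi\geq(1-2\lambda)\|f\|^2+\tfrac18\big(\energy(f)-\delta\|f\|^2\big)\,.
\end{equation}

The last term is non-negative, so $\Psi\geq\ell/2$ if $\|f\|^2>\ell$.  If
$0<\|f\|^2\leq\ell$, then $\vol(A\cap Q^+)\leq\ell/\theta^2=e^{-5L}M$, so
$\vol(A\cap Q)\leq e^{-4L}M$.  Since $Q$ is an $\eta$-core,
$\lambda(A\cap Q)\geq e^4\lambda$, and hence
$\energy(f)\geq25\lambda\|f\|^2$.  As $\delta\leq\lambda$,
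inequality~\eqref{eq:Psi} now gives $\Psi\geq(1+\lambda)\|f\|^2$, which is also
true when $f=0$.
\end{proof}

Say that a set $A$ \emph{ignites} a beacon if $\phi_w(A)\geq\ell/2$ and that it
\emph{lights} the beacon if $\phi_w(A)\geq\ell/4$.

\begin{theorem}
\label{thm:beacon}
Let $b$ be a beacon.
\begin{enumerate}
\item[(i)] If $A$ lights $b$, then $P^j(b,A)\geq K^{-\bigO(1)}$ for some
    $j\leq K^{101}$.
\item[(ii)] If $b\in A_0$ then, with probability at least $K^{-\bigO(1)}$, the
    infection ignites $b$ within $K^{\bigO(1)}$ steps.
\item[(iii)] If $A_0$ ignites $b$ then, for every $t\geq0$, the probability that
    $A_{2t}$ does not light $b$ is at most $(t+1)e^{-K}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{eq:beacon}, because
$\vol(A\cap Q)\geq\phi_w(A)\geq e^{-43L}M/4$.

Let $\beta=1/(3\Delta)$.  For (ii), Lemma~\ref{lem:grow} and \eqref{eq:beacon}
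give $P^j(b,Q^+)\geq\frac12e^{-29L}$.  By Corollary~\ref{cor:walk}(ii), $A_j$
meets $Q^+$ with probability at least $K^{-\bigO(1)}$.  It is therefore enough to
consider an initial state with $\phi_w(A_0)\geq e^{-38L}$.  Let $\sigma$ be the
least $i$ such that $A_{2i}$ ignites $b$, and let
$\beta_i=\beta(1+\lambda)^{-i}$.  By Lemma~\ref{lem:grow}, the process
$1-\exp(-\beta_i\phi_w(A_{2i}))$, stopped at $i=\sigma$, is a submartingale.  For
$N=K^{102}$, this gives
\[
    \tfrac12\beta e^{-38L}\leq\prob[\sigma\leq N]+\beta_N\ell\,.
\]
The last term is at most $me^{-\delta N/2}=me^{-K^2/2}$, so
$\prob[\sigma\leq N]\geq\frac14\beta e^{-38L}$.

For (iii), let $Y_t=e^{-\beta\phi_w(A_{2t})}$.  Then $Y_0\leq e^{-\beta\ell/2}$
and, by Lemma~\ref{lem:grow},
$\expect[Y_{t+1}]\leq\expect[Y_t]+e^{-\beta\ell/2}$.  By Markov's inequality, the
required probability is at most $(t+1)e^{-\beta\ell/4}$.  Since $M\geq K^{48}$,
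we have $\beta\ell\geq4K$.
\end{proof}

\section{Bounding the cover time on general graphs}
\label{sec:cover}

It remains to carry the infection from one beacon to another.  For a vertex $a$,
let $\nu_a$ be the distribution of the first beacon visited by a simple random
walk from $a$; if $a$ is itself a beacon, this is the point mass at $a$.  The
difficulty is that $\nu_a$ may be spread over far too many beacons for them all
to be ignited directly from $a$.  We deal with this by grouping them.

Let $\Lambda=K^{420}$.  Define $B_0(a)=\{a\}$ if $a$ is a beacon and
$B_0(a)=\emptyset$ otherwise.  For $0\leq i<L$, let
\[
    B_{i+1}(a)=\bigcup\,\big\{B_i(x)\mid x\in V,\ \nu_a(B_i(x))\geq1/\Lambda\big\}\,.
\]
We call the sets $B_i(a)$ \emph{clusters}.  There are at most $(L+1)n$ of them
and they depend only on the graph.

\begin{lemma}
\label{lem:cluster}
For every vertex $a$, we have $\nu_a(B_L(a))\geq\frac12$.
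\end{lemma}
\begin{proof}
Let $(X_j)_{j\geq0}$ be a simple random walk from $a$, stopped at the time $\tau$
when it first visits a beacon, and let $b=X_\tau$.  Write $\mu_j=\nu_{X_j}$, which
is the conditional distribution of $b$ given $X_0,\dots,X_j$.  Consider the
following conditions.
\begin{enumerate}
\item[(a)] $\tau\leq T_0$.
\item[(b)] $\mu_j(b)>m^{-5}$ for all $j\leq T_0$.
\item[(c)] For all $i<L$ and $j\leq j'\leq T_0$, if $b\in B_i(X_{j'})$ and
    $\mu_j(B_i(X_{j'}))<1/\Lambda$, then $\mu_j(b)<\mu_{j'}(b)/\sqrt\Lambda$.
\end{enumerate}
Condition (a) fails with probability at most $e^{-K}$, by
Corollary~\ref{cor:find}.  Condition (b) fails with probability at most
$(T_0+1)nm^{-5}\leq2/m$, since $T_0\leq m^3$.  For (c), fix $i$, $j$ and $j'$,
condition on $X_0,\dots,X_{j'}$ and let $B=B_i(X_{j'})$.  A failure requires
$\mu_j(B)<1/\Lambda$ and that $b$ is one of the vertices $x\in B$ with
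$\mu_{j'}(x)\leq\sqrt\Lambda\,\mu_j(x)$.  These vertices have $\mu_{j'}$-measure
at most $\sqrt\Lambda\,\mu_j(B)<1/\sqrt\Lambda$.  So (c) fails with probability
at most $L(T_0+1)^2/\sqrt\Lambda\leq1/K$.

All three conditions therefore hold with probability at least $\frac12$.  We
show that they imply $b\in B_L(a)$.  We construct times
$\tau=j_0\geq j_1\geq\dots\geq j_L$ with $b\in B_i(X_{j_i})$.  Given $j_i$,
condition (c) with $j=j'=j_i$ shows that $\mu_{j_i}(B_i(X_{j_i}))\geq1/\Lambda$.
Let $j_{i+1}\leq j_i$ be the least $j$ with
$\mu_j(B_i(X_{j_i}))\geq1/\Lambda$.  Then
$b\in B_i(X_{j_i})\subseteq B_{i+1}(X_{j_{i+1}})$, as required.

Suppose that $j_{i+1}>0$ and let $j=j_{i+1}-1$.  The vertex $X_j$ is not a
beacon, so $\mu_j$ is the average of the distributions $\nu_x$ over its
neighbours $x$.  Together with (c), this gives
\[
    \mu_{j_{i+1}}(b)\leq\Delta\,\mu_j(b)
        \leq\frac{\Delta}{\sqrt\Lambda}\,\mu_{j_i}(b)\leq K^{-5}\mu_{j_i}(b)\,.
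\]
If $j_L>0$, this applies to every $i<L$, so
$\mu_{j_L}(b)\leq K^{-5L}\leq m^{-5}$, contradicting (b).  Hence, $j_L=0$ and
$b\in B_L(a)$.
\end{proof}

Say that a set $A$ \emph{feeds} a vertex $a$ if the beacons lit by $A$ have
$\nu_a$-measure at least $1/(2\Lambda)$.  Say that a set $B$ of beacons is
\emph{near} $a$ if $\nu_x(B)\geq1/\Lambda$ for some $x$ that is equal or adjacent
to $a$.

\begin{lemma}
\label{lem:attempt}
There is an integer $T_1=K^{\bigO(1)}$ with the following properties.
\begin{enumerate}
\item[(i)] If $A_0$ feeds $a$, then $\prob[a\in A_j]\geq1/T_1$ for some
    $j\leq T_1$.
\item[(ii)] If $a\in A_0$ and $B$ is near $a$ then, with probability at least
    $1/T_1$, some beacon in $B$ is ignited within $T_1$ steps.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), Corollary~\ref{cor:find} shows that a simple random walk from $a$
reaches a beacon lit by $A_0$ within $T_0$ steps with probability at least
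$1/(4\Lambda)$.  By Theorem~\ref{thm:beacon}(i), it then visits $A_0$ within a
further $K^{101}$ steps with probability at least $K^{-\bigO(1)}$.  So
$P^j(a,A_0)\geq K^{-\bigO(1)}$ for some $j\leq T_0+K^{101}$, and we can apply
Corollary~\ref{cor:walk}(i).

For (ii), a simple random walk from $a$ visits $B$ within $T_0+1$ steps with
probability at least $1/(2\Delta\Lambda)$.  So $P^j(a,B)\geq K^{-\bigO(1)}$ for
some $j\leq T_0+1$.  By Corollary~\ref{cor:walk}(ii), $A_j$ meets $B$ with
probability at least $K^{-\bigO(1)}$.  Now apply Theorem~\ref{thm:beacon}(ii).
\end{proof}

We can now prove our main result.  The small success probabilities in
Lemma~\ref{lem:attempt} do no harm, because beacons remain lit for long enough
to allow many attempts.  Each attempt is short, so the repetitions add to the
time needed at each level of the clusters, rather than multiplying it.

\begin{theorem}
\label{thm:main}
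Every connected graph with $n$ vertices, diameter $D$ and maximum degree
$\Delta$ has cover time at most $D\,\Delta^{\bigO(1)}e^{\bigO(\sqrt{\log n})}$.
\end{theorem}
\begin{proof}
Fix vertices $u$ and $v$ and run the infection process from $A_0=\{v\}$.  Let
$T_2=KT_1^2(2T_1+2)$ and $t^*=(D+1)2^LT_2$, so $t^*\leq DK^{\bigO(1)}$.  We first
exclude two kinds of failure.

The first is that, for some beacon $b$ and times $t\leq t'\leq t^*+1$ of the same
parity, $A_t$ ignites $b$ but $A_{t'}$ does not light it.  By
Theorem~\ref{thm:beacon}(iii), each choice of $b$, $t$ and $t'$ contributes
probability at most $(t^*+2)e^{-K}$.

The second is that, for some vertex $a$, cluster $B$ near $a$ and time
$t\leq t^*$, at least one of $A_{t'}$ and $A_{t'+1}$ feeds $a$ for every
$t'\in[t,t+T_2)$, but no beacon in $B$ is ignited during $[t,t+T_2]$.  Divide this
interval into $KT_1^2$ blocks of length $2T_1+2$.  By Lemma~\ref{lem:attempt},
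from any state that feeds $a$, some beacon in $B$ is ignited within $2T_1$ steps
with probability at least $T_1^{-2}$.  Apply this in each block, at the first of
its two initial times at which $a$ is fed.  By the Markov property, each choice
of $a$, $B$ and $t$ contributes probability at most
$(1-T_1^{-2})^{KT_1^2}\leq e^{-K}$.

Since $\ln n\leq(\ln K)^2$, the probability of any failure is at most
\[
    (nK)^{\bigO(1)}e^{-K}\leq\frac1{2T_1}\,.
\]
Suppose that no failure occurs.  Call a beacon \emph{on} at time $t$ if it has
been ignited at or before that time.  If $\nu_a(B')\geq1/\Lambda$ and all beacons
in $B'$ are on at time $t$ then, for $t\leq t'\leq t^*$, each of them is lit by
$A_{t'}$ or by $A_{t'+1}$.  One of these two sets therefore feeds $a$.  This gives
the following rule.
\begin{itemize}
\item[$(*)$] If $\nu_a(B')\geq1/\Lambda$ and all beacons in $B'$ are on at time
    $t\leq t^*-T_2$, then every cluster near $a$ contains a beacon that is on at
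    time $t+T_2$.
\end{itemize}

Let $t_i=(2^i-1)T_2$.  We claim that, if some beacon $b\in B_i(a)$ is on at time
$t\leq t^*-t_i$, then all beacons in $B_i(a)$ are on at time $t+t_i$.  This is
trivial for $i=0$.  For the inductive step, recall that $B_{i+1}(a)$ is a union of
clusters $B_i(x)$, each of $\nu_a$-measure at least $1/\Lambda$.  The one
containing $b$ is entirely on at time $t+t_i$.  By $(*)$, each of the others
contains a beacon that is on at time $t+t_i+T_2$.  They are then all entirely on
at time $t+2t_i+T_2=t+t_{i+1}$, which proves the claim.

Let $v=a_0,a_1,\dots,a_d=u$ be a shortest path.  By Lemmas~\ref{lem:cluster}
and~\ref{lem:attempt}(ii), with probability at least $1/T_1$, some beacon in
$B_L(v)$ is on at time $T_2$.  Suppose that this happens and that there is no
failure, an event of probability at least $1/(2T_1)$.  By
Lemma~\ref{lem:cluster}, $\nu_{a_i}(B_L(a_i))\geq\frac12$ and $B_L(a_{i+1})$ is
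near $a_i$.  Using the claim and $(*)$ alternately, we find that $B_L(a_i)$ is
entirely on at time $(i+1)2^LT_2$, for each $i\leq d$.  In particular, $A_{t^*}$
or $A_{t^*+1}$ feeds $u$.

Thus, for some $t\in\{t^*,t^*+1\}$, the set $A_t$ feeds $u$ with probability at
least $1/(4T_1)$.  By Lemma~\ref{lem:attempt}(i),
\[
    \sum_{j=0}^{T_1}\prob[u\in A_{t+j}]\geq\frac1{4T_1^2}\,,
\]
so one of these terms is at least $1/(8T_1^3)$.  By \eqref{eq:dual}, the cobra
walk from $u$ reaches $v$ within $t^*+T_1+1$ steps with at least this probability.

This holds for all $u$ and $v$, and the active set is never empty.  Run the cobra
walk for $8KT_1^3$ consecutive periods of $t^*+T_1+1$ steps, following one active
vertex from the start of each period.  The probability that some vertex is missed
is at most $ne^{-K}\leq\frac12$, whatever the initial state.  The cover time is
therefore at most $16KT_1^3(t^*+T_1+1)\leq DK^{\bigO(1)}$.  Finally,
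$K=\Delta e^{\bigO(\sqrt{\log n})}$, because $m\leq n^2$.
\end{proof}

Making more than two picks can only enlarge the active set, so
Theorem~\ref{thm:main} also applies to cobra walks with any larger number of
picks.  Together with Section~\ref{sec:trees}, it determines the cover times of
our examples.

\begin{corollary}
Fix $k\geq13$ and $\epsilon>0$.  (i) The complete $k$-ary tree on $n$ vertices has
cover time $e^{\Theta(\sqrt{\log n})}$.  (ii) If $h\leq q\leq n^{1-\epsilon}$,
then $G_{q,h}$ has cover time $De^{\Theta(\sqrt{\log n})}$, where the implicit
constants depend only on $k$ and $\epsilon$.
\end{corollary}
\begin{proof}
In both cases, $h=\Theta(\log n)$ and $\Delta=k+1$; in the first, $D=2h$.  The
lower bounds are Theorems~\ref{thm:tree} and~\ref{thm:path}, and the upper bounds
follow from Theorem~\ref{thm:main}.
\end{proof}

We do not know whether the cover time of the $k$-ary tree is proportional to its
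diameter when $4\leq k\leq12$, or whether the factor $\Delta^{\bigO(1)}$ in
Theorem~\ref{thm:main} can be replaced by $\Delta$.

\end{document}
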